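\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[mathscr]{eucal}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainlemma}[theorem]{Main Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zpos}{\Z_{\geq 0}}
\newcommand{\surf}{\mathfrak{S}}
\newcommand{\triang}{\mathfrak{T}}
\newcommand{\Cone}{\mathscr{C}^+}
\newcommand{\Webs}{[\mathscr{W}_{\surf}]}

\title[Tropical coordinates for webs: a short proof]{A short proof of the tropical parametrization \\ of $\mathrm{SL}_3$-webs on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

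\begin{document}

\begin{abstract}
Douglas and Sun showed that the non-elliptic $\mathrm{SL}_3$-webs on a triangulated punctured surface are parametrized by the integer solutions of the Knutson--Tao rhombus inequalities and of certain congruences modulo $3$. We give a short, self-contained proof. The coordinates are well-defined because they are distances, and these distances are computed by $3$-coloring the edges of the web. The coordinates determine the web because minimizing a single count leads to a normal form that can be read off from them. The proof allows self-folded triangles and applies to surfaces with boundary.
\end{abstract}

\maketitle

\section{Introduction}

The regular functions on the $\mathrm{SL}_3(\mathbb{C})$-character variety of a punctured surface $\surf$ are spanned by trace functions attached to oriented trivalent graphs called webs \cite{Sik01}. Sikora and Westbury \cite{SW07}, extending work of Kuperberg \cite{Kup96} for the disk, proved that the non-elliptic webs, taken up to parallel-equivalence, index a basis. For $\mathrm{SL}_2(\mathbb{C})$ the corresponding basis is indexed by multi-curves, which are classified by their intersection numbers with the edges of an ideal triangulation. The duality conjectures of Fock--Goncharov \cite{FG06} and Goncharov--Shen \cite{GS15} suggest a similar classification of webs, in which the rhombus inequalities of Knutson--Tao \cite{KT99} replace the triangle inequalities. The purpose of this article is to give a short proof of that classification.

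\begin{theorem}[Douglas--Sun \cite{DS24}]\label{thm:intro}
Let $\lambda$ be an ideal triangulation of a punctured surface $\surf$. The tropical Fock--Goncharov coordinates define a bijection from the set of parallel-equivalence classes of non-elliptic webs on $\surf$ onto the cone in $\Zpos^{N}$, $N=-8\chi(\surf)$, cut out by the Knutson--Tao rhombus inequalities and modulo $3$ congruence conditions.
\end{theorem}

The precise statement is Theorem \ref{thm:main}. Unlike \cite{DS24}, we allow $\lambda$ to have self-folded triangles. The two versions for surfaces with boundary given in \cite{DS24} are proved in \S\ref{sec:boundary}. For the behavior of the coordinates under a change of triangulation, which we do not discuss, see \cite{DS25, SSW23}.

The coordinates are read off from a web after it has been put in good position with respect to $\lambda$, and the earlier proofs have two difficult steps. The first is to show that the result does not depend on the good position. Douglas--Sun do this by classifying minimal positions up to local moves, following Frohman--Sikora \cite{FS22}, who independently constructed a related coordinate system. The second step is injectivity. Frohman--Sikora derive it from the linear independence theorem of \cite{SW07}. Douglas--Sun match up the rungs of two webs having the same coordinates, and then bring matching rungs together by an algorithm that moves whole families of rungs in both webs at once.

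We replace both steps. For the first, we define the coordinates as least costs of paths and tripods, so that their invariance is nearly evident. A $3$-coloring of the edges of the web, built greedily, then certifies that the obvious paths and tripods in any good position are the cheapest ones (\S\ref{sec:coordinates}). For the second, we work with one web at a time. We minimize the number of pairs of corner arcs that pass each other on the left, and we find that the minimizer can be described in terms of the coordinates alone (\S\ref{ssec:uniqueness}). Everything is proved from Euler's formula and elementary surface topology.

Much of the framework is borrowed. Ladders, honeycombs and good position go back to Kuperberg \cite{Kup96} and were developed for surfaces in \cite{FS22, DS24}. Travelers, shared-routes, the fact that a shared-route of a non-elliptic web has at most one crossing, and the removal of squares are from \cite{DS24}. Both \cite{FS22} and \cite{DS24} normalize parallel loops by choosing a side of the road, and our normal form extends this convention to all corner arcs. The interpretation of the coordinates as minimal weighted intersection numbers is due to Shen--Sun--Weng \cite{SSW23}. It is related to the dual diskoids of Fontaine--Kamnitzer--Kuperberg \cite{FKK13} and to minimal networks in affine buildings \cite{LO15}. Edge colorings are the usual states in the evaluation of a web \cite{Jae92, KK99}. What we add is the use of colorings to compute the costs, and the normal form.

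\section{Global webs}\label{sec:global}

\subsection{Topological setting}

Until \S\ref{sec:boundary}, $\surf$ is a closed connected oriented surface with a non-empty finite set of punctures removed, and $\chi(\surf)<0$. Fix an ideal triangulation $\lambda$, and thicken each of its edges to an ideal \emph{biangle}. The resulting triangles and biangles are called \emph{cells}, and the ideal arcs that bound them are called \emph{sides}. In the universal cover $\widetilde{\surf}$, the cells are attached to one another in the pattern of a tree.

\subsection{Non-elliptic webs}

A \emph{web} $W$ is a finite disjoint union of oriented loops and oriented trivalent graphs embedded in $\surf$, in which every vertex is a source or a sink. A \emph{region} is a component of the complement of $W$, and a \emph{face} is a region that is a disk. The vertices of a region are always counted with multiplicity; a face has an even number of them.

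\begin{definition}
A web is \emph{non-elliptic} if each of its faces has at least six vertices. A \emph{parallel-move} exchanges two oppositely oriented loops that bound an annular region; equivalently, it reverses both of them. Isotopies and parallel-moves generate \emph{parallel-equivalence}. The set of parallel-equivalence classes of non-elliptic webs is denoted $\Webs$.
\end{definition}

\section{Local webs}\label{sec:local}

A web in a cell is defined in the same way, except that it may have endpoints on the sides.

\subsection{Ladders and honeycombs}

Identify a biangle with $[0,1]\times\mathbb{R}$. A \emph{ladder} is a web made of finitely many horizontal lines $[0,1]\times\{y\}$ and finitely many vertical \emph{rungs}, at distinct abscissas, each of which joins two consecutive lines. Since a rung runs from a source to a sink, the two lines that it joins have opposite directions, and they exchange directions at the rung. We can therefore draw a rung as a crossing of two oppositely directed curves; see Figure \ref{fig:local}.

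Subdivide an equilateral triangle of side $m\geq1$ into $m^2$ unit triangles. The dual graph, which has $m$ \emph{legs} ending on each side, is the \emph{honeycomb} of size $m$. It has two orientations as a web: the legs point either all in or all out. A \emph{corner arc} is an oriented arc joining two different sides of a triangle. A web in a triangle is \emph{standard} if it consists of corner arcs and at most one honeycomb.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[>=stealth]
\begin{scope}[x={(0.9cm,0cm)},y={(0.45cm,0.78cm)}]
\draw[gray] (-1/3,-1/3)--(11/3,-1/3)--(-1/3,11/3)--cycle;
\foreach \a/\b in {0/0,1/0,2/0,0/1,1/1,0/2}{
\draw[thick] (\a+2/3,\b-1/3)--(\a+1/3,\b+1/3)--(\a-1/3,\b+2/3);
\draw[thick] (\a+1/3,\b+1/3)--(\a+2/3,\b+2/3);}
\draw[thick] (0,-1/3)--(-1/3,0) (0.3,-1/3)--(-1/3,0.3) (-1/3,3.2)--(0.1333,3.2);
\end{scope}
\begin{scope}[xshift=5cm,yshift=0.7cm,thick]
\draw[->] (0.8,1)--(0,1); \draw[->] (0.8,1)--(1.6,1);
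\draw[->] (0.8,1)--(0.8,0.4); \draw (0.8,0.45)--(0.8,0);
\draw[->] (0,0)--(0.45,0); \draw (0.4,0)--(1.2,0); \draw[->] (1.6,0)--(1.15,0);
\node at (2.3,0.5) {$\longleftrightarrow$};
\draw[->] (3,0)--(4.6,1); \draw[->] (4.6,0)--(3,1);
\end{scope}
\end{tikzpicture}
\caption{A standard web, and a rung drawn as a crossing}
\label{fig:local}
\end{figure}

\subsection{Webs in a triangle}

Consider a disk region of a web in a triangle that meets the boundary in a single interval, lying between two endpoints of the web on one side. It is called a \emph{cap}, a \emph{fork} or an \emph{H-face} if it has $0$, $1$ or $2$ trivalent vertices, respectively.

\begin{lemma}[compare {\cite{Kup96, FS22, DS24}}]\label{lem:triangle}
Let $V$ be a web in a triangle $\triang$ with no cap, fork or H-face, and whose interior faces have at least six vertices. Then $V$ is standard.
\end{lemma}

\begin{proof}
Fill in the three punctures, so that $\triang$ is a closed disk. Let $C$ be a component of $V$. Call a region $F$ of $C$ \emph{outer} if it meets $\partial\triang$ and \emph{inner} otherwise, and let $v(F)$ be its number of trivalent vertices. If $C$ meets $\partial\triang$, Euler's formula reads
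\begin{equation}\label{eq:euler}
\sum_{F\text{ inner}}\bigl(6-v(F)\bigr)+\sum_{F\text{ outer}}\bigl(3-v(F)\bigr)=6 .
\end{equation}
If it does not, the same holds with $-v(F)$ as the term of the unique outer region. By hypothesis, a region containing no puncture and no other component contributes at most $0$.

Call $C$ \emph{stray} if it meets at most one side. Then one of its regions contains all three punctures, and any component lying in one of its other regions is also stray. For an innermost stray component, the left side of \eqref{eq:euler} would be at most $3$. Hence there are no stray components. It follows that, for every $C$, only the regions containing a puncture can contribute positively.

If $C$ has no trivalent vertex, it is a corner arc. Otherwise each outer region contributes at most $2$. So exactly three regions contain punctures, each of them has $v=1$, and all other terms vanish. Glue unit equilateral triangles, one for each trivalent vertex, in the pattern dual to $C$. We obtain a flat disk whose boundary is geodesic except for three corners of angle $\pi/3$. Its developing map is an immersion taking the boundary homeomorphically to the boundary of an equilateral triangle, so the disk is isometric to that triangle. Thus $C$ is a honeycomb. Two disjoint connected graphs cannot both meet all three sides, so there is at most one honeycomb.
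\end{proof}

\subsection{Colorings}

A \emph{coloring} of a web gives each edge one of the colors $1,2,3$, so that the three edges at any vertex have different colors. Arcs and loops count as edges.

\begin{lemma}\label{lem:extend}
Let $V$ be a ladder or a standard web, and let $E$ be a side of its cell. Every assignment of colors to the points of $V\cap E$ extends to a coloring of $V$.
\end{lemma}

\begin{proof}
The edges ending on $E$ are distinct and pairwise non-adjacent. It suffices to order the remaining edges so that each is adjacent to at most two edges colored before it. In a ladder, move away from $E$, coloring each rung and then the two edges just beyond it. In a honeycomb of size $m$, the legs on $E$ are attached to a zigzag path joining the other two sides. Color the edges of this path from one end to the other, and then the $m-1$ edges that leave it away from $E$. These are the legs on one side of a honeycomb of size $m-1$, and we repeat. Corner arcs impose no condition.
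\end{proof}

\section{Good position of a global web}\label{sec:good}

\begin{definition}
A web on $\surf$ is in \emph{good position} if it is transverse to the sides and meets every biangle in a ladder and every triangle in a standard web.
\end{definition}

\begin{proposition}\label{prop:good}
Every non-elliptic web $W$ can be isotoped into good position.
\end{proposition}

\begin{proof}
Isotope $W$ so that it is generic with respect to $\lambda$ and meets $\lambda$ in as few points as possible. Take the biangles so thin that $W$ crosses them in parallel lines. If a triangle contains an H-face, enlarge the adjacent biangle to engulf it. This adds a rung to a ladder, removes two vertices from the triangle, and does not change the number of points of $W$ on any side. Repeat until no triangle contains an H-face.

Choosing one side of each biangle gives a triangulation isotopic to $\lambda$, which still meets $W$ in the least possible number of points. If a triangle contained a cap or a fork, we could choose the side bordering it and push that side across it, lowering this number. So Lemma \ref{lem:triangle} applies in every triangle.
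\end{proof}

Number the vertices $p_1,p_2,p_3$ of a triangle clockwise, with indices modulo $3$. For a standard web, let $r_i$ (resp.\ $l_i$) be the number of arcs at the corner $p_i$ that have $p_i$ on their right (resp.\ left). Let $n$ be the size of the honeycomb, with a plus sign if its legs point in and a minus sign if they point out, and let $n=0$ if there is no honeycomb. Put $n^{\pm}=\max(\pm n,0)$.

\begin{definition}
A \emph{local type} is a tuple $(r_1,l_1,r_2,l_2,r_3,l_3,n)\in\Zpos^6\times\Z$. It determines a standard web up to the order of the arcs at each corner. A \emph{type} is a choice of a local type in every triangle such that, for each biangle and each of the two directions across it, the two sides of the biangle are crossed equally often in that direction.
\end{definition}

Since a rung only exchanges the directions of two lines, every web in good position has a type.

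\section{Global coordinates for non-elliptic webs}\label{sec:coordinates}

\subsection{Coordinates as costs}

Let $\widetilde W$ be the preimage of a web $W$ in $\widetilde\surf$. A generic path pays $1$ each time it crosses $\widetilde W$ from the left of the web to its right, and pays $2$ each time it crosses from right to left. For regions $x,y$ of $\widetilde W$, let $d(x,y)$ be the least \emph{cost} of a path from $x$ to $y$. Each ideal vertex of the lifted triangulation has a neighborhood contained in one region, and we use the same letter for the vertex and the region.

Place two \emph{dots} on each edge of $\lambda$, one near each end, and one dot in each triangle. There are $N=-8\chi(\surf)$ dots in all.

\begin{definition}[compare \cite{SSW23}]\label{def:coordinates}
Lift a triangle of $\lambda$ to $\widetilde\surf$, and let $p_1,p_2,p_3$ be the vertices of the lift. To the dot near $p_i$ on the edge $p_ip_j$, and to the dot inside the triangle, assign respectively
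\[
a_{ij}=d(p_i,p_j)\qquad\text{and}\qquad a=\min_x\bigl(d(x,p_1)+d(x,p_2)+d(x,p_3)\bigr).
\]
These numbers form the \emph{coordinate vector} $\Phi_\lambda(W)\in\Zpos^N$.
\end{definition}

\begin{lemma}\label{lem:invariance}
The vector $\Phi_\lambda(W)$ depends only on the parallel-equivalence class of $W$.
\end{lemma}

\begin{proof}
An isotopy of $W$ extends to a compactly supported isotopy of $\surf$, whose lift fixes the ideal vertices and preserves costs. Now consider a parallel-move across an annular region $A$. A path that starts and ends outside the lifts of $A$ pays $3$ for each visit to such a lift, both before and after the move. It remains to see that the minimum defining $a$ is attained outside these lifts. If $x$ is a lift of $A$, then two of the three paths from $x$ leave it through the same boundary line. Moving $x$ across that line saves at least $1$ on each of these two paths and adds at most $2$ to the third.
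\end{proof}

\subsection{Computing the coordinates}

Given a local type, put $u_i=r_i+2l_i$ and $v_i=2r_i+l_i$. These are the costs of crossing all the arcs at the corner $p_i$, moving toward $p_i$ and away from $p_i$, respectively.

\begin{proposition}\label{prop:formula}
If $W$ is in good position, then in each triangle
\begin{equation}\label{eq:formula}
\begin{aligned}
a_{i,i+1}&=v_i+u_{i+1}+2n^++n^-,\\
a_{i+1,i}&=v_{i+1}+u_i+n^++2n^-,\\
a&=u_1+u_2+u_3+3|n|.
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
\textit{Step 1.} Suppose that $\widetilde W$ is colored. For $k=1,2,3$, define a function $\varphi_k$ on the regions by requiring that it vanish on a fixed base region and that, across an edge from left to right, it change by $-2$ if the edge has color $k$ and by $+1$ otherwise. This is well-defined, since $\widetilde\surf$ is simply connected and the total change around a vertex is $\pm(1+1-2)=0$. The same identity gives
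\[
\varphi_1+\varphi_2+\varphi_3=0 .
\]
At each crossing, $\varphi_k$ increases by at most the cost. Hence $\varphi_k(y)-\varphi_k(x)\leq d(x,y)$. Call a path \emph{$k$-tight} if it pays $2$ at the edges of color $k$ that it crosses and pays $1$ at the others. The cost of a $k$-tight path from $x$ to $y$ is exactly $\varphi_k(y)-\varphi_k(x)$.

Because the cells of $\widetilde\surf$ form a tree, Lemma \ref{lem:extend} shows that any coloring of $\widetilde W$ on one side, or in one triangle, extends cell by cell to all of $\widetilde W$.

\textit{Step 2.} The first two expressions in \eqref{eq:formula} are the costs of traveling along a side of the triangle in the two directions. Given one of these paths, color the points of $\widetilde W$ on it so that it is $1$-tight, and extend the coloring. By Step 1, no path with the same ends is cheaper.

\textit{Step 3.} Let $x_0$ lie in the triangle, between the honeycomb and the arcs at $p_1$, or in the central region if $n=0$. Let $\gamma_1$ go from $x_0$ to $p_1$ across the arcs at that corner. For $k=2,3$, let $\gamma_k$ go from $x_0$ to $p_k$ along the side $p_1p_k$, crossing $|n|$ legs and then the arcs at $p_k$. One of $\gamma_2,\gamma_3$, say $\gamma_b$, pays $2$ for each leg, and the other pays $1$. The total cost is therefore $u_1+u_2+u_3+3|n|$.

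Color the honeycomb by the three directions of its edges, so that the legs crossed by $\gamma_b$ have color $b$ and the legs crossed by the other path have color $1$. Give an arc at $p_k$ the color $k$ if $\gamma_k$ pays $2$ to cross it, and a different color otherwise. Then $\gamma_k$ is $k$-tight for every $k$. Extend the coloring. For every region $x$,
\[
\sum_k d(x,p_k)\geq\sum_k\bigl(\varphi_k(p_k)-\varphi_k(x)\bigr)=\sum_k\bigl(\varphi_k(p_k)-\varphi_k(x_0)\bigr)=\sum_k\operatorname{cost}(\gamma_k). \qedhere
\]
\end{proof}

\begin{remark}
In \cite{DS24}, the coordinates are defined by adding up contributions from the components in each triangle of a good position, and \eqref{eq:formula} is exactly that sum. Thus $\Phi_\lambda$ is the Fock--Goncharov global coordinate function of \cite{DS24}.
\end{remark}

\section{Knutson--Tao cone}\label{sec:cone}

Seven integers $(a_{ij},a)$ on the dots of a triangle have nine \emph{rhombus numbers}
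\[
\rho_i=\tfrac13(a_{ij}+a_{ik}-a),\qquad \rho_{ij}=\tfrac13(a+a_{ji}-a_{ij}-a_{jk})\qquad\bigl(\{i,j,k\}=\{1,2,3\}\bigr).
\]

\begin{definition}
The \emph{Knutson--Tao cone} $\Cone_\lambda$ is the set of points of $\Z^N$ whose rhombus numbers, in every triangle, are non-negative (the rhombus inequalities) and are integers (the congruence conditions).
\end{definition}

\begin{proposition}\label{prop:cone}
Formula \eqref{eq:formula} defines a bijection from the set of types onto $\Cone_\lambda$. In particular, $\Cone_\lambda\subseteq\Zpos^N$.
\end{proposition}

\begin{proof}
We start with one triangle. Substituting \eqref{eq:formula} gives
\begin{equation}\label{eq:rhombi}
\rho_i=r_i,\qquad \rho_{i,i+1}=l_i+n^-,\qquad \rho_{i,i-1}=l_i+n^+ .
\end{equation}
Conversely, take seven integers whose rhombus numbers lie in $\Zpos$. The difference
\[
\rho_{i,i-1}-\rho_{i,i+1}=\tfrac13(a_{12}+a_{23}+a_{31}-a_{21}-a_{32}-a_{13})
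\]
does not depend on $i$. So exactly one local type satisfies \eqref{eq:rhombi}: $n$ is this difference, $r_i=\rho_i$, and $l_i=\min(\rho_{i,i+1},\rho_{i,i-1})$. This local type gives back the seven integers, because they are determined by their rhombus numbers through $2a_{ji}-a_{ij}=3(\rho_j+\rho_{ij})$ and $a=a_{12}+a_{13}-3\rho_1$.

If the side $p_ip_j$ is crossed $\alpha$ times in one direction and $\beta$ times in the other, its two dots receive $\alpha+2\beta$ and $2\alpha+\beta$, and these numbers determine $\alpha$ and $\beta$. Hence a choice of local types assigns consistent values to the dots on the edges exactly when it is a type.
\end{proof}

\section{Main result: global coordinates}\label{sec:main}

\begin{theorem}\label{thm:main}
The coordinate function $\Phi_\lambda\colon\Webs\to\Cone_\lambda$ is a bijection.
\end{theorem}

By Lemma \ref{lem:invariance} and Propositions \ref{prop:good}, \ref{prop:formula} and \ref{prop:cone}, the function $\Phi_\lambda$ is well-defined and takes its values in $\Cone_\lambda$, and it sends a class to the cone point corresponding to the type of any representative in good position. The theorem is therefore equivalent to the following statement.

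\begin{mainlemma}\label{lem:main}
Every type is realized by a non-elliptic web in good position. Any two such webs of the same type are parallel-equivalent.
\end{mainlemma}

\section{Proof of the main lemma}\label{sec:proof}

\subsection{Preparation: shared-routes}

Let $W$ be a web in good position, not necessarily non-elliptic. Draw its rungs as crossings, and let its curves stop when they reach a honeycomb. The resulting oriented curves are called \emph{travelers}. They cross only in biangles, and only when they run in opposite directions.

A \emph{cross-section} is a side, or a vertical line in a biangle that misses the rungs. A \emph{pair} consists of two points at which travelers pass through the same cross-section in opposite directions. (The two points may belong to the same traveler.) Either each point sees the other on its left, or each sees the other on its right. We call the pair \emph{left} or \emph{right} accordingly, and we call this its \emph{hand}.

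A pair can always be slid along its travelers across a biangle. It can be slid across a triangle when its two points lie on arcs at the same corner; two such oppositely oriented arcs form a \emph{corner pair}. Sliding a pair as far as possible in both directions traces out its \emph{shared-route}, or \emph{route} for short. There are finitely many pairs on the sides, so a route is either \emph{open}, with two ends, or \emph{closed}. The hand changes exactly where the two travelers cross each other, and we call these points the \emph{crossings of the route}. In particular, a closed route has an even number of crossings.

Label each point of $W$ on a side by its direction and by its rank, along the side, among the points with that direction.

\begin{lemma}\label{lem:labels}
In terms of these labels, the routes and the hands at the ends of the open routes depend only on the type of $W$.
\end{lemma}

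\begin{proof}
Travelers with the same direction do not cross, so they keep their ranks across a biangle. Seen from a triangle, the points on a side form three consecutive blocks: the arcs at one corner, the legs of the honeycomb, and the arcs at the other corner. The type gives the number of points of each direction in each block. So it determines the block of every label, and which labels are joined by corner arcs. The legs on a side all have the same direction, so a route ends exactly when its two points lie in different blocks. The order of the blocks then gives the hand.
\end{proof}

\begin{fact}[Trapping]\label{fact:trap}
Let $\{s,s'\}$ be a pair, and let $t$ be a point of $W$ between $s$ and $s'$ on their cross-section, say with the same direction as $s$. Then $\{t,s'\}$ is a pair with the same hand. When $\{s,s'\}$ is slid either way, $\{t,s'\}$ slides along with it, and $t$ stays between $s$ and $s'$ until it crosses $s'$. This must happen before $s$ crosses $s'$.
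\end{fact}

Indeed, $t$ cannot cross $s$, and while it is between $s$ and $s'$ it goes around every corner that they go around.

\subsection{Preparation: recognizing non-elliptic webs}

A \emph{stretch} is an interval of a route with no crossing of the route in its interior, or a whole closed route without crossings. We measure its length by giving each biangle and each corner width $1$. A stretch is \emph{empty} if no traveler ever passes between its two travelers. The strip swept out between them is then embedded, because a \emph{gap} between consecutive points of $W$ on a side belongs to at most one pair. A \emph{bigon} is a stretch with a crossing at each end. An empty bigon is a face of $W$ with four vertices, namely the ends of its two rungs.

\begin{lemma}\label{lem:bigon}
For a web $W$ in good position, the following are equivalent:
\begin{enumerate}
\item $W$ is non-elliptic;
\item there is no empty bigon;
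\item every route has at most one crossing, so that closed routes have none.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (1) and (3) each imply (2). If (3) fails, take a shortest bigon. A traveler passing through it would give a shorter bigon, by Fact \ref{fact:trap} applied in both directions. So this bigon is empty. Hence (2) implies (3).

To see that (2) implies (1), let $F$ be a face with at most four vertices, and cut it along the sides. Since $F$ is a disk, it contains no neighborhood of a puncture, and its pieces are joined along gaps in the pattern of a tree. A piece in a biangle is a rectangle between consecutive lines, with a gap or a rung at each end. A piece in a triangle is one of the following:
\begin{center}
\begin{tabular}{lcc}
 & gaps & vertices\\ \hline
a hexagon of the honeycomb & 0 & 6\\
between consecutive legs on a side & 1 & 3\\
between the honeycomb and a corner arc & 2 & 1\\
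between consecutive arcs at a corner & 2 & 0\\
between arcs at all three corners & 3 & 0
\end{tabular}
\end{center}
Thus a piece with no gap has at least four vertices, and a piece with one gap has at least two. Equality holds only for a rectangle whose only vertices are the ends of the rungs closing it. So $F$ is either one such rectangle, or a chain with such a rectangle at each end and with pieces having two gaps and no vertices in between. In both cases $F$ is an empty bigon.
\end{proof}

\begin{lemma}\label{lem:empty}
Let $W$ be non-elliptic. Suppose that a stretch starts at two consecutive points of a cross-section, and that it either ends at a crossing or is a whole closed route. Then it is empty.
\end{lemma}

\begin{proof}
A traveler that came between the two would have to leave again before the stretch ends. By Fact \ref{fact:trap}, its entry and its exit would be two crossings of one route.
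\end{proof}

\subsection{Proof of the main lemma: existence}\label{ssec:existence}

Given a type, put standard webs of that type in the triangles. The sequences of directions on the two sides of a biangle are rearrangements of each other. They are therefore related by exchanges of consecutive opposite directions, that is, they can be joined by a ladder. So the type is realized by some web in good position. Choose one with the fewest rungs.

Suppose it has an empty bigon. Delete the two rungs of this face and reverse its other two edges. (These edges are distinct, as the face lies to the left of both or to the right of both.) The result is a web in good position with fewer rungs. It has the same type, since in the triangles we have only exchanged consecutive corner arcs. This is a contradiction, so the web is non-elliptic by Lemma \ref{lem:bigon}.

\subsection{Proof of the main lemma: uniqueness}\label{ssec:uniqueness}

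Start with a non-elliptic web in good position. Among the webs in good position that are parallel-equivalent to it and have the same type, let $W$ be one with \emph{the fewest left corner pairs}. We show that the type determines $W$ up to isotopy.

\textit{Step 1. The route of every left corner pair is open and has no crossing.}

Suppose not, and choose a counterexample $\{s,s'\}$ with as few arcs as possible between $s$ and $s'$. If there is an arc $t$ between them, say with the direction of $s$, then $\{t,s'\}$ is a left corner pair. By Fact \ref{fact:trap}, either $t$ crosses $s'$, or the route of $\{s,s'\}$ is closed and $t$ stays trapped forever, in which case the route of $\{t,s'\}$ is closed too. Either way $\{t,s'\}$ is a smaller counterexample. So $s$ and $s'$ are consecutive, and Lemma \ref{lem:empty} applies.

If the route has a crossing, the stretch from $\{s,s'\}$ to that crossing is empty. By an isotopy, slide the rung back along this stretch, across one triangle and into the next biangle. This exchanges two consecutive corner arcs and turns them from a left pair into a right pair.

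If the route is closed, it is empty, so its strip is an annular region bounded by two loops of $W$. The loops are distinct and oppositely oriented, since each has the annulus on its left. The parallel-move across this annulus turns every corner pair on the route into a right pair.

In both cases the web stays in good position, keeps its type, and no other corner pair changes hand. This contradicts the choice of $W$.

\textit{Step 2. The type determines $W$ in the triangles.}

We claim that
\begin{equation}\tag{$\ast$}\label{eq:rule}
\text{\emph{a corner pair is left if and only if its route is open and is left at both ends.}}
\end{equation}
The forward implication is Step 1. Conversely, a route that is left at both ends has an even number of crossings, hence none by Lemma \ref{lem:bigon}, and so it is left throughout. By Lemma \ref{lem:labels}, the condition in \eqref{eq:rule} depends only on the type. Thus the type determines the relative position of any two oppositely oriented arcs at a corner, and hence the order of all the arcs there.

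\textit{Step 3. The type determines $W$ in the biangles.}

By Step 2, we know the order of the labels on both sides of a biangle. No two travelers cross twice in it, so two of them cross exactly when their order is different on the two sides. Sweep a cross-section from $\{0\}\times\mathbb{R}$ to $\{1\}\times\mathbb{R}$. As long as its order differs from the final one, some two consecutive travelers on it have yet to cross; take the topmost two. By Lemma \ref{lem:empty}, their rung can be slid back so that it is the next rung met by the sweep. This reconstructs the ladder, up to isotopy, from the orders on its two sides.

The proofs of Main Lemma \ref{lem:main} and Theorem \ref{thm:main} are complete. \qed

\section{Webs on surfaces-with-boundary}\label{sec:boundary}

Now let $\surf$ be a compact connected oriented surface minus a non-empty finite set of punctures, with at least one puncture on each boundary component, and let $\lambda$ be an ideal triangulation. Boundary edges carry dots and are thickened to biangles like the other edges. Webs may end on $\partial\surf$, and non-ellipticity refers to interior faces.

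A non-elliptic web $W$ is \emph{essential} if no segment of a boundary edge is isotopic, relative to its endpoints, to an arc that meets $W$ in fewer points. It is \emph{rung-less} if it has no H-face along $\partial\surf$. The map $\Phi_\lambda$ and the cone $\Cone_\lambda$ are defined as before.

\begin{theorem}[\cite{DS24}]\label{thm:boundary} $ $
\begin{enumerate}
\item Fix a sequence of directions on each boundary edge. Then $\Phi_\lambda$ is a bijection from the parallel-equivalence classes of essential webs with these boundary sequences onto the set of points of $\Cone_\lambda$ having the corresponding values on the boundary dots.
\item Allow also parallel-moves that exchange two arcs of the web bounding, with two segments of $\partial\surf$, a rectangular region. Then $\Phi_\lambda$ is a bijection from the resulting classes of rung-less essential webs onto $\Cone_\lambda$.
\end{enumerate}
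\end{theorem}

\begin{proof}
(1) In the proof of Proposition \ref{prop:good}, a cap or fork next to a boundary biangle is excluded because $W$ is essential. Conversely, a non-elliptic web in good position is essential. Indeed, by Step 2 of Proposition \ref{prop:formula}, a boundary segment is a cheapest path in its homotopy class in both directions, and the costs of a path and its reverse add up to three times its number of intersections with $W$. A route may now end on $\partial\surf$, where its hand is prescribed by the boundary sequence. The rest of the proof is unchanged.

(2) Lemma \ref{lem:invariance} holds for the new move, with the same proof. For existence, minimize the number of rungs over all boundary sequences. By the count of pieces in Lemma \ref{lem:bigon}, an H-face along $\partial\surf$ would be an empty stretch from $\partial\surf$ to a crossing. Deleting its rung and reversing its other two edges would lower the number of rungs without changing the type. So the minimizer is rung-less, and it is essential as in (1).

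For uniqueness, choose $W$ as in \S\ref{ssec:uniqueness}, allowing the new moves. A route with an end on $\partial\surf$ has no crossing. Otherwise, a shortest stretch from $\partial\surf$ to a crossing would be empty, by Fact \ref{fact:trap} and Lemma \ref{lem:bigon}(3), and would be an H-face. In particular, the boundary biangles contain no rungs.

Step 1 holds as before. Moreover, no left route has both ends on $\partial\surf$. To see this, suppose $\{s,s'\}$ lies on such a route and $t$ is between $s$ and $s'$, say with the direction of $s$. The route of $\{t,s'\}$ has at most one crossing, so by Fact \ref{fact:trap} it reaches $\partial\surf$ in at least one direction. It therefore has no crossing, and is again a left route with both ends on $\partial\surf$. An innermost such route is then empty, and the parallel-move across it lowers the number of left corner pairs, a contradiction.

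It follows that a corner pair is left if and only if its route has at least one end off $\partial\surf$ and is left at every such end. This condition depends only on the type, and we conclude as in Steps 2 and 3.
\end{proof}

\begin{thebibliography}{SSW23}

\bibitem[DS24]{DS24}
D.~C. Douglas and Z.~Sun, \emph{Tropical Fock--Goncharov coordinates for $\mathrm{SL}_3$-webs on surfaces I: construction}, Forum Math. Sigma \textbf{12} (2024); arXiv:2011.01768.

\bibitem[DS25]{DS25}
D.~C. Douglas and Z.~Sun, \emph{Tropical Fock--Goncharov coordinates for $\mathrm{SL}_3$-webs on surfaces II: naturality}, Algebr. Comb. \textbf{8} (2025), 101--156.

\bibitem[FG06]{FG06}
V.~Fock and A.~Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{103} (2006), 1--211.

\bibitem[FKK13]{FKK13}
B.~Fontaine, J.~Kamnitzer, and G.~Kuperberg, \emph{Buildings, spiders, and geometric Satake}, Compos. Math. \textbf{149} (2013), 1871--1912.

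\bibitem[FS22]{FS22}
C.~Frohman and A.~S. Sikora, \emph{$SU(3)$-skein algebras and webs on surfaces}, Math. Z. \textbf{300} (2022), 33--56.

\bibitem[GS15]{GS15}
A.~Goncharov and L.~Shen, \emph{Geometry of canonical bases and mirror symmetry}, Invent. Math. \textbf{202} (2015), 487--633.

\bibitem[Jae92]{Jae92}
F.~Jaeger, \emph{A new invariant of plane bipartite cubic graphs}, Discrete Math. \textbf{101} (1992), 149--164.

\bibitem[KK99]{KK99}
M.~Khovanov and G.~Kuperberg, \emph{Web bases for $\mathrm{sl}(3)$ are not dual canonical}, Pacific J. Math. \textbf{188} (1999), 129--153.

\bibitem[KT99]{KT99}
A.~Knutson and T.~Tao, \emph{The honeycomb model of $\mathrm{GL}_n(\mathbb{C})$ tensor products I: proof of the saturation conjecture}, J. Amer. Math. Soc. \textbf{12} (1999), 1055--1090.

\bibitem[Kup96]{Kup96}
G.~Kuperberg, \emph{Spiders for rank $2$ Lie algebras}, Comm. Math. Phys. \textbf{180} (1996), 109--151.

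\bibitem[LO15]{LO15}
I.~Le and E.~O'Dorney, \emph{Geometry of positive configurations in affine buildings}, arXiv:1511.00165.

\bibitem[SSW23]{SSW23}
L.~Shen, Z.~Sun, and D.~Weng, \emph{Intersections of dual $\mathrm{SL}_3$-webs}, arXiv:2311.15466.

\bibitem[Sik01]{Sik01}
A.~S. Sikora, \emph{$\mathrm{SL}_n$-character varieties as spaces of graphs}, Trans. Amer. Math. Soc. \textbf{353} (2001), 2773--2804.

\bibitem[SW07]{SW07}
A.~S. Sikora and B.~W. Westbury, \emph{Confluence theory for graphs}, Algebr. Geom. Topol. \textbf{7} (2007), 439--478.

\end{thebibliography}

\end{document}
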